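\documentclass[11pt]{amsart}
\usepackage{amsmath,amssymb}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\numberwithin{equation}{section}

\newcommand{\SO}{\operatorname{SO}}
\newcommand{\br}{\mathbb R}
\newcommand{\bH}{\mathbb H}
\newcommand{\Ga}{\Gamma}
\newcommand{\La}{\Lambda}
\newcommand{\Om}{\Omega}
\newcommand{\ba}{\backslash}
\newcommand{\mT}{\mathsf T}
\newcommand{\ip}[2]{\langle #1,#2\rangle}

\begin{document}

\title[Maximal slices and orbit closures]{A short proof of the Benoist--Quint orbit closure theorem for $\SO(d,1)$}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Let $\Delta$ be a cocompact lattice in $G=\SO^\circ(d,1)$, $d\ge2$. Benoist and Quint showed that an infinite subset of $\Delta\ba G$ which is invariant under a Zariski dense subgroup is dense. We give a short topological proof that uses no classification of invariant or stationary measures. We slice the closure of the set by horospheres, take a slice which is maximal for inclusion, and show by a computation with M\"obius maps that this slice has interior.
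\end{abstract}

\maketitle

\section{Introduction}

Fix $d\ge 2$ and a cocompact lattice $\Delta$ in $G=\SO^\circ(d,1)$. Subgroups of $G$ act on the compact space $\Delta\ba G$ from the right. This note contains a short proof of the following result of Benoist and Quint \cite{BQ}, which answered a question of Margulis and Shah.

\begin{theorem}\label{main}
If $\Ga<G$ is Zariski dense, then every infinite $\Ga$-invariant subset of $\Delta\ba G$ is dense.
\end{theorem}

Benoist and Quint obtain it by classifying stationary measures. B\'enard and He \cite{BH} reprove that classification by a dimensional bootstrap built on projection theorems. Both works treat much more general groups. Benoist and Oh \cite{BO} found a topological argument for single orbits when $d=2$ and $\Ga$ is convex cocompact. Lee and Oh \cite{LO} then proved all of Theorem \ref{main} by topological dynamics, but their last step is Shah's theorem on expanding analytic curves \cite{Sh}, which rests on Ratner's measure classification \cite{Ra2} and on linearization. The only input from ergodic theory in the present proof is the classical density of horospheres in $\Delta\ba G$ (Theorem \ref{horo}).

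Like \cite{BO} and \cite{LO}, we work on a product space. There the theorem takes the following form, in which $H$ is the diagonal subgroup of $G\times G$.

\begin{theorem}\label{product}
Let $\Ga<G$ be discrete and Zariski dense. A proper closed $H$-invariant subset of $\Ga\ba G\times\Delta\ba G$ is a finite union of closed $H$-orbits. In particular, an $H$-orbit which is not closed is dense.
\end{theorem}

\medskip
\noindent{\bf On the proof.}
One may take $\Ga$ to be a Schottky group (Lemma \ref{schottky}). Let $X\subset\Delta\ba G$ be closed, infinite and $\Ga$-invariant, and let $\{u_b:b\in\br^{d-1}\}$ be a horospherical subgroup. A \emph{slice} of $X$ is a set
\[
\{b\in\br^{d-1}: xu_bg^{-1}\in X\},
\]
where $x\in\Delta\ba G$ and the geodesic determined by $g\in G$ has both endpoints in the limit set of $\Ga$. Compactness gives a slice $D$ which is maximal for inclusion and has at least two points. Two nearby copies of $D$ drift apart under the horospherical action, and in the limit they differ by a Euclidean similarity. By maximality, this similarity preserves $D$. Its linear part is the derivative of a M\"obius map, and these derivatives supply enough dilations and rotations to give $D$ an interior point. Zooming in at that point produces a whole horosphere.

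Following two unipotent orbits until they separate is an idea of Ratner \cite{Ra1} and Margulis \cite{Ma}. Its use along returns to a compact part of an infinite volume space comes from \cite{MMO}, \cite{BO} and \cite{LO}. From \cite{LO} we also take the reduction to Schottky groups and the rescaling of return times; the short proofs are included. Slices are set-valued analogues of the leafwise measures in \cite{BQ}. What we add is the use of a maximal slice, and the observation that a single drift, measured modulo the translations already known to preserve $D$, gives all the invariance needed (Propositions \ref{drift} and \ref{interior}). This replaces the relative minimal sets, the two blowup lemmas and the case analysis of \cite{LO}, and it removes the need for Shah's theorem.

\section{Notation and preliminaries}

Put $n=d-1$. We view $G$ as the group of orientation preserving M\"obius transformations of $\partial\bH^d=\br^n\cup\{\infty\}$, and write:
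\begin{itemize}
\item $u_t$ for the translation by $t\in\br^n$, and $U=\{u_t:t\in\br^n\}$;
\item $a_R$ for the multiplication by $R>0$;
\item $L=\{a_R: R>0\}\times\SO(n)$ for the group of linear similarities;
\item $P=UL$ for the group of similarities, which is the stabilizer of $\infty$;
\item $v_s=\iota u_s\iota$ for $s\in\br^n$, where $\iota(t)=t/|t|^2$.
\end{itemize}
Thus $a_R^{-1}u_ta_R=u_{t/R}$ and $a_R^{-1}v_sa_R=v_{Rs}$. With $q_s(t)=1+2\ip st+|s|^2|t|^2$, we have
\begin{equation}\label{taylor}
v_s(t)=\frac{t+|t|^2s}{q_s(t)}=t+|t|^2s-2\ip st\,t+O(|t|^3).
\end{equation}
Note that $\frac14\le q_s(t)\le\frac94$ when $|s||t|\le\frac12$. The derivative $f'(t)$ of $f\in G$ belongs to $L$ whenever $t,f(t)\neq\infty$. Since the stabilizer of $0$ is $\iota P\iota$, every $f\in G$ with $f(0)\ne\infty$ factors uniquely as
\begin{equation}\label{bruhat}
f=u_b\,\ell\,v_s,\qquad b=f(0),\quad \ell=f'(0).
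\end{equation}
The factors depend continuously on $f$, and $s=0$ if and only if $f\in P$.

\begin{theorem}[Hedlund \cite{He}, Veech \cite{Ve}]\label{horo}
For every $x\in\Delta\ba G$, the orbit $xU$ is dense in $\Delta\ba G$.
\end{theorem}

We recall how this follows from the mixing of $a_R$ on $\Delta\ba G$ \cite{Mo}. Let $W$ be the set of products $\ell v_s$ with $\ell$ and $s$ in small open balls about $e$ and $0$. Then $UW$ is open, and $a_RWa_R^{-1}\subset W$ for $R\ge1$. Choose $R_i\to\infty$ so that $xa_{R_i}$ converges. For large $i$ the sets $xa_{R_i}UW$ contain a fixed nonempty open set $O$, so $xUW\supset Oa_{R_i}^{-1}$. By mixing, $xUW$ is dense. As $W$ is arbitrarily small, so is $xU$.

\medskip
Until the end of Proposition \ref{dense}, \emph{$\Ga$ is a Schottky group whose limit set $\La$ lies in no proper round subsphere of $\partial\bH^d$}. Such a group is nonelementary, torsion-free and convex cocompact. We use the following standard consequences (see \cite[Chapter 12]{Rat} for background):
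\begin{itemize}
\item $\La$ is compact and has no isolated point;
\item the set $\{\Ga g: g(0),g(\infty)\in\La\}\subset\Ga\ba G$ is compact;
\item the translation lengths of the nontrivial elements of $\Ga$ have a positive lower bound.
\end{itemize}
The group $G\times G$ acts from the right on $Z=\Ga\ba G\times\Delta\ba G$, and we abbreviate $z(g,g)$ to $zg$. The set
\[
\Om=\{(\Ga g,x)\in Z: g(0),g(\infty)\in\La\}
\]
is compact, and is invariant under $L\times G$.

\section{Rescaling of return times}

For $z=(\Ga g,x)\in\Om$, let
\[
\mT(z)=\{t\in\br^n: zu_t\in\Om\}=g^{-1}(\La)\cap\br^n .
\]
This set contains $0$. It is unbounded because $g(\infty)$ is not isolated in $\La$, and it spans $\br^n$ because $\La$ lies in no proper subsphere. The next lemma is a variant of \cite[Lemma 3.2]{LO}.

\begin{lemma}\label{rescale}
Let $z_i\in\Om$ and $R_i>0$. After passing to a subsequence, there is $z\in\Om$ such that every $t\in\mT(z)$ is the limit of a sequence $t_i$ with $R_it_i\in\mT(z_i)$.
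\end{lemma}

\begin{proof}
We may assume that $z_ia_{R_i}\to z\in\Om$. Lift the first coordinates to $g_i\to g$ in $G$, and put $t_i=g_i^{-1}g(t)$. Then $t_i\to t$, and for large $i$ we have $t_i\in\mT(z_ia_{R_i})=R_i^{-1}\mT(z_i)$.
\end{proof}

The following property of limit sets is well known (cf.\ \cite{FS}, \cite{Wi}).

\begin{lemma}\label{analytic}
Let $z\in\Om$ and let $O\subset\br^n$ be an open ball about $0$. A real analytic function $\phi$ on $O$ which vanishes on $\mT(z)\cap O$ is identically zero.
\end{lemma}

\begin{proof}
Let $t_0\in\mT(z)\cap O$. Apply Lemma \ref{rescale} with $z_i=zu_{t_0}$ and $R_i\to0$, and call the resulting point $w$. Every $t\in\mT(w)$ is a limit of vectors $t_i$ with $\phi(t_0+R_it_i)=0=\phi(t_0)$, so $d\phi_{t_0}(t)=0$. Since $\mT(w)$ spans $\br^n$, we get $d\phi_{t_0}=0$. Thus the partial derivatives of $\phi$ also vanish on $\mT(z)\cap O$. By induction, the Taylor series of $\phi$ at $0$ is zero.
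\end{proof}

\section{Maximal slices}

Fix an infinite closed $\Ga$-invariant set $X\subset\Delta\ba G$. For $z=(\Ga g,x)\in Z$, define
\[
D(z)=\{b\in\br^n: xu_bg^{-1}\in X\}.
\]
Since $X\Ga=X$, this does not depend on the representative $g$. Since $X$ is closed,
\begin{equation}\label{closed}
\{(z,b): b\in D(z)\}\ \text{ is closed in } Z\times\br^n.
\end{equation}
Directly from the definition, for $t_1,t_2\in\br^n$ and $\ell\in L$,
\begin{equation}\label{rules}
D\big(z(u_{t_1},u_{t_2})\big)=D(z)+t_1-t_2,\qquad D(z\ell)=\ell^{-1}D(z).
\end{equation}
The sets $D(z)$ with $z\in\Om$ are the \emph{slices}. They are closed. By \eqref{rules} and the invariance of $\Om$ under $L\times G$, the image of a slice under any element of $P$ is again a slice.

\begin{lemma}\label{maximal}
There is a slice which has at least two points and is properly contained in no other slice.
\end{lemma}

\begin{proof}
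As $X$ is infinite and compact, there are $x\in X$ and $r_i\to e$ in $G-\{e\}$ with $xr_i\in X$. The fixed points of $r_i$ lie in a proper subsphere, so $r_i$ moves some $\xi_i\in\La$. Take $\eta_i\in\La$ at spherical distance at least $\frac12\operatorname{diam}\La$ from $\xi_i$, and then a bounded sequence $g_i\in G$ with $g_i(0)=\xi_i$ and $g_i(\infty)=\eta_i$. In the factorization \eqref{bruhat},
\[
g_i^{-1}r_ig_i=u_{b_i}\ell_iv_{s_i}\to e,\qquad b_i\ne0 .
\]
Put $h_i=g_ia_{|b_i|}$. Along a subsequence, $z_i=(\Ga h_i,xh_i)\in\Om$ converges to some $z\in\Om$, and
\[
h_i^{-1}r_ih_i=u_{b_i/|b_i|}\,\ell_i\,v_{|b_i|s_i}\to u_b\quad\text{with } |b|=1 .
\]
Since $x,xr_i\in X$, both $D(z_i)$ and $D\big(z_i(e,h_i^{-1}r_ih_i)\big)$ contain $0$. By \eqref{closed} and \eqref{rules}, $D(z)$ contains $0$ and $b$.

Given a chain of slices $D_\alpha$, the sets $\{w\in\Om:D_\alpha\subset D(w)\}$ are nonempty, compact and nested. They have a common point, whose slice contains every $D_\alpha$. By Zorn's lemma, $D(z)$ lies in a maximal slice.
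\end{proof}

Fix such a slice $D$, and set
\[
Y=\{z\in\Om:D(z)=D\},\qquad S=\{p\in P:pD=D\}.
\]
Then $S$ is a closed subgroup of $P$, and \eqref{rules} shows that $yu_t\in Y$ for $y\in Y$ and $t\in\mT(y)$. Maximality is used in two ways. First, $Y=\{z\in\Om:D\subset D(z)\}$, so $Y$ is compact. Second,
\begin{equation}\label{max}
\text{if $p\in P$ and $D\subset pD$, then $p\in S$.}
\end{equation}

The next lemma provides two nearby copies of $D$. Translation lengths play the same role in \cite[Lemma 5.2]{LO}.

\begin{lemma}\label{pairs}
There are $y_i,y_i'\in Y$ and $(f_{1,i},f_{2,i})\to(e,e)$ in $G\times G$ such that $y_i=y_i'(f_{1,i},f_{2,i})$ and $f_{1,i}\notin P$.
\end{lemma}

\begin{proof}
Let $y=(\Ga g,x)\in Y$. Since $\mT(y)$ is unbounded and $Y$ is compact, there are $t_i\in\mT(y)$ such that $|t_{i+1}-t_i|\ge1$ and $y_i=yu_{t_i}$ converges. Put $y_i'=y_{i+1}$. Then $y_i=y_i'(f_{1,i},f_{2,i})$ with $f_{j,i}\to e$, and
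\[
p_i:=u_{t_{i+1}}f_{1,i}u_{-t_i}\in g^{-1}\Ga g .
\]
Suppose that $f_{1,i}\in P$ along a subsequence. Then $p_i$ is a similarity whose ratio $\lambda_i$ tends to $1$, so its translation length $|\log\lambda_i|$ tends to $0$. Hence eventually $p_i=e$, that is, $f_{1,i}=u_{t_i-t_{i+1}}$. This contradicts $f_{1,i}\to e$. So $f_{1,i}\notin P$ for all large $i$.
\end{proof}

\section{Drift and invariance under similarities}

Let $V$ be the identity component of the closed subgroup $\{b:D+b=D\}$ of $\br^n$. It is a linear subspace. Write $\pi$ for the orthogonal projection onto $V^\perp$, and $B$ for the closed unit ball of $\br^n$.

\begin{proposition}\label{drift}
Suppose that $V\ne\br^n$. Then there are $\sigma\in\br^n-\{0\}$ and an analytic map $\delta:B\to\br^n$ with $\delta(0)=0$ such that the similarity
\[
\psi_t(b)=v_\sigma'(t)\,b+\delta(t)
\]
belongs to $S$ for all $t$ near $0$.
\end{proposition}

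\begin{proof}
Take the sequences of Lemma \ref{pairs}. We drop the index $i$ from $f_1,f_2$ and from most objects built from them; all limits are as $i\to\infty$. Write $f_j=u_{b_j}\ell_jv_{s_j}$ as in \eqref{bruhat}. Then $b_j\to0$, $\ell_j\to e$, $s_j\to0$ and $s_1\ne0$.

\medskip
\noindent{\bf Step 1: the scale.}
For large $i$, choose $R=R_i>0$ with
\begin{equation}\label{scale}
\max\Big\{2R|s_1|,\ 2R|s_2|,\ \max_{|t|\le R}\big|\pi\big(f_2(t)-f_1(t)\big)\big|\Big\}=1 .
\end{equation}
This is possible because the left side is continuous and nondecreasing for $0\le R\le(2\max_j|s_j|)^{-1}$, is less than $1$ at the left endpoint, and is at least $1$ at the right endpoint. Since $f_j\to e$, we have $R\to\infty$. Set
\begin{gather*}
F_j=a_R^{-1}f_ja_R=u_{b_j/R}\,\ell_j\,v_{Rs_j},\\
\delta_i(t)=\pi\big(f_2(Rt)-f_1(Rt)\big)=R\,\pi\big(F_2(t)-F_1(t)\big).
\end{gather*}
Pass to a subsequence so that $Rs_j\to\sigma_j$; then $F_j\to v_{\sigma_j}$. By \eqref{taylor} and \eqref{scale}, the maps $q_{Rs_1}q_{Rs_2}\delta_i$ are polynomials of degree at most $4$, uniformly bounded on $B$, while $q_{Rs_j}\ge\frac14$ on $B$. So along a further subsequence, $\delta_i$ converges uniformly on $B$ to a rational map $\delta:B\to V^\perp$ without poles. We have $\delta(0)=0$ and
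\begin{equation}\label{nontrivial}
\max\big\{2|\sigma_1|,\ 2|\sigma_2|,\ \max_B|\delta|\big\}=1 .
\end{equation}

We claim that $\sigma_1=\sigma_2$. Since $\delta_i/R\to0$, we have $\pi\circ v_{\sigma_1}=\pi\circ v_{\sigma_2}$ on $B$. Comparing quadratic terms in \eqref{taylor}, the vector $\tau=\sigma_1-\sigma_2$ satisfies
\[
|t|^2\tau-2\ip\tau t\,t\in V\qquad\text{for all } t\in\br^n .
\]
Taking $t=\tau$ gives $\tau\in V$. Hence $\ip\tau t=0$ for all $t\notin V$, and so $\tau=0$ because $V\ne\br^n$. Put $\sigma=\sigma_1=\sigma_2$, and define $\psi_t$ for $t\in B$ as in the statement.

\medskip
\noindent{\bf Step 2: invariance at return times.}
Apply Lemma \ref{rescale} to $y_i$ and $R_i$ to obtain $z\in\Om$. Let $t\in\mT(z)$ with $|t|<1$; we show that $\psi_t\in S$. Choose $t_i\to t$ with $Rt_i\in\mT(y_i)$. The points $w_i=y_iu_{Rt_i}$ lie in $Y$, and we may assume that $w_i\to w\in Y$. Consider
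\[
k_j:=u_{-f_j(Rt_i)}\,f_j\,u_{Rt_i}=a_R\big(u_{-F_j(t_i)}\,F_j\,u_{t_i}\big)a_R^{-1}.
\]
The element in parentheses fixes $0$ and converges to $u_{-v_\sigma(t)}v_\sigma u_t$. By \eqref{bruhat}, it equals $F_j'(t_i)v_{c_j}$ with $c_j$ bounded. Therefore
\[
k_j=F_j'(t_i)\,v_{c_j/R}\longrightarrow \ell:=v_\sigma'(t)\qquad(j=1,2).
\]
Since $y_i=y_i'(f_1,f_2)$, we obtain
\[
y_i'\big(u_{f_1(Rt_i)},u_{f_2(Rt_i)}\big)=w_i(k_1,k_2)^{-1}\longrightarrow w\ell^{-1}.
\]
By \eqref{rules} and $D+V=D$, the set $D(\cdot)$ attached to the point on the left is
\[
D+f_1(Rt_i)-f_2(Rt_i)=D-\delta_i(t_i).
\]
Now \eqref{closed} gives $D-\delta(t)\subset D(w\ell^{-1})=\ell D$. This says that $D\subset\psi_tD$, so $\psi_t\in S$ by \eqref{max}.

\medskip
\noindent{\bf Step 3: invariance at all small times.}
By the closed subgroup theorem, $S$ is cut out near $e$ by linear equations in exponential coordinates on $P$. The map $t\mapsto\psi_t$ is analytic and $\psi_0=e$. So Step 2 and Lemma \ref{analytic} show that $\psi_t\in S$ for all $t$ in a ball $O$ about $0$.

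Suppose that $\sigma=0$. Then $\psi_t$ is the translation by $\delta(t)$. As $\delta(O)$ is connected and contains $0$, it lies in $V$. But $\delta$ takes values in $V^\perp$, so it vanishes on $O$, and hence on $B$. This contradicts \eqref{nontrivial}.
\end{proof}

\begin{proposition}\label{interior}
The slice $D$ has nonempty interior.
\end{proposition}

\begin{proof}
If $V=\br^n$, then $D=\br^n$. Otherwise, take $\sigma$ and $\psi_t$ from Proposition \ref{drift}, and differentiate $\varepsilon\mapsto\psi_{\varepsilon t}$ at $\varepsilon=0$ using \eqref{taylor}. We find that for every $t\in\br^n$, the Lie algebra of $S$ contains an affine vector field with linear part $-2J_t$, where
\[
J_t(b)=\ip\sigma t\,b+\ip\sigma b\,t-\ip tb\,\sigma .
\]
Here $J_\sigma=|\sigma|^2\,\mathrm{Id}$, and for nonzero $t\perp\sigma$ the map $J_t$ generates the rotations of the plane spanned by $\sigma$ and $t$.

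The case $t=\sigma$ shows that $S$ contains all the dilations about some point, which we take as the origin of $\br^n$ for the rest of this proof. If $b\mapsto\ell b+c$ belongs to $S$, then so does its conjugate $b\mapsto\ell b+Rc$ for every $R>0$. Letting $R\to0$, we get $\ell\in S$. Thus $D$ is invariant under all dilations about the origin, and under the rotations of every plane containing $\sigma$. Having two points, $D$ contains a nonzero vector. If $n=1$, then $D$ contains a half-line. If $n\ge2$, any nonzero vector can be carried to $\sigma$ by one such rotation and one dilation, so $D$ contains every nonzero vector.
\end{proof}

\section{Horospheres in the invariant set and conclusion}

\begin{proposition}\label{dense}
We have $X=\Delta\ba G$.
\end{proposition}

\begin{proof}
Translates of slices are slices, so by Proposition \ref{interior} some slice $D(z)$ contains a ball about $0$. Let $(\Ga g,x)\in\Om$ be a limit point of $za_{1/k}$ as $k\to\infty$. Since $D(za_{1/k})=kD(z)$, \eqref{closed} gives $D(\Ga g,x)=\br^n$. This means that $xUg^{-1}\subset X$, and Theorem \ref{horo} finishes the proof.
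\end{proof}

It remains to pass from Schottky groups to arbitrary ones. Recall that $k\ge2$ elements $\gamma_j\in G$ generate a \emph{Schottky group} if there are $2k$ disjoint closed round balls $B_j^\pm\subset\partial\bH^d$ with $\gamma_j(\partial\bH^d-B_j^-)=\operatorname{int}B_j^+$. The following argument is standard; compare \cite[Proposition 4.3]{Be} and \cite[Lemma 7.3]{LO}.

\begin{lemma}\label{schottky}
Every discrete Zariski dense subgroup $\Ga<G$ has a Schottky subgroup whose limit set lies in no proper subsphere.
\end{lemma}

\begin{proof}
Being nonelementary, $\Ga$ contains a loxodromic element $\gamma_1$, with fixed points $\xi^\pm$. Suppose that $\gamma_1,\dots,\gamma_k$ have been chosen, and let $\Sigma$ be the smallest round sphere containing their fixed points. If $\Sigma\ne\partial\bH^d$, then each of the conditions $h(\xi^+)\notin\Sigma$ and $h(\xi^-)\notin\Sigma$ defines a nonempty Zariski open subset of the connected group $G$. So both hold for some $h\in\Ga$, and we put $\gamma_{k+1}=h\gamma_1h^{-1}$. This increases $\dim\Sigma$. The process therefore stops, with $k\ge2$ elements whose $2k$ fixed points are distinct and lie in no proper subsphere.

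Take small balls $B_j^-$ about the repelling fixed points. For large $m$, the map $\gamma_j^m$ sends the complement of $B_j^-$ onto a small ball about the attracting fixed point of $\gamma_j$. So $\gamma_1^m,\dots,\gamma_k^m$ generate a Schottky group, and its limit set contains all $2k$ fixed points.
\end{proof}

\noindent{\bf Proof of Theorems \ref{main} and \ref{product}.}
Let $\Ga<G$ be Zariski dense, and let $X$ be the closure of an infinite $\Ga$-invariant subset of $\Delta\ba G$. The Lie algebra of $\overline\Ga$ is normalized by $\Ga$, so it is an ideal of the simple Lie algebra of $G$. Hence $\Ga$ is dense or discrete. If it is dense, then $X$ is $G$-invariant, and so $X=\Delta\ba G$. If it is discrete, apply Proposition \ref{dense} to the subgroup given by Lemma \ref{schottky}, which also preserves $X$. This proves Theorem \ref{main}.

For discrete $\Ga$, the map
\[
X\mapsto\{(\Ga g,xg):g\in G,\ x\in X\}
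\]
is a bijection from the $\Ga$-invariant subsets of $\Delta\ba G$ onto the $H$-invariant subsets of $\Ga\ba G\times\Delta\ba G$. It matches closed sets with closed sets and $\Ga$-orbits with $H$-orbits. By Theorem \ref{main}, a proper closed $\Ga$-invariant set is a finite union of finite orbits. Theorem \ref{product} follows. \qed

\end{document}
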